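# Two computer-free Kazhdan estimates for SAut(Fₙ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaluba, Nowak and Ozawa proved by a large computation that SAut(F₅) has property (T), with Kazhdan constant greater than 0.18. I set out to give a simpler proof of that theorem, and **I have not achieved this**. This paper proves two partial results by hand. The first is property (T) for SAut(Fₙ) for every n ≥ 39, with an explicit Kazhdan constant of the optimal order. The second is relative property (T) in SAut(F₅) itself, for five abelian subgroups which together contain all 80 generators. Neither result implies the theorem in rank 5.

## 1. Introduction

### Notation

Let $F_n$ be free on $x_1,\dots,x_n$. A *letter* is one of the elements $x_i^{\pm1}$, and $\bar a=a^{-1}$. Letters are *independent* if they involve distinct basis elements.

For independent $a,w$, the transvection $E_{aw}$ sends $a$ to $aw$ and fixes the basis elements other than $a^{\pm1}$. The set $S$ of these $4n(n-1)$ automorphisms is the standard generating set of $G_n=\mathrm{SAut}(F_n)$ [G]. We compose from right to left. We use only the following relations, which are checked by evaluating on the basis.

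* **(R1)** $E_{aw}^{-1}=E_{a\bar w}$.
* **(R2)** $E_{aw}$ and $E_{cz}$ commute if $a\notin\{c,z,\bar z\}$ and $c\notin\{w,\bar w\}$.
* **(R3)** $E_{wz}E_{aw}=E_{aw}E_{az}E_{wz}$ for independent $a,w,z$.

Put $\Delta=\sum_{s\in S}(1-s)$. The Kazhdan constant $\kappa(G_n,S)$ is the infimum of $\max_{s\in S}\|sv-v\|$ over unit vectors $v$ in unitary representations without nonzero invariant vectors.

### Previously known results

Using Ozawa's sum-of-squares criterion [O], Kaluba, Nowak and Ozawa [KNO] proved $\kappa(G_5,S)>0.18$. Kaluba, Kielak and Nowak [KKN] proved property (T), with explicit constants, for all $n\ge6$. Nitsche [N1] simplified the semidefinite program and settled $n=4$. All these proofs use a computer, and I know of no computer-free proof for $n=5$.

Nitsche [N2], and later Sauer and Schesler [SS], gave computer-free proofs for all sufficiently large $n$. Both pass to a limit as $n\to\infty$, and their theorems specify neither a rank nor a constant. Nitsche remarks that his argument could in principle be quantified.

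Concerning individual generators, Bridson [Br] proved that for $n\ge4$ transvections have fixed points in every *semisimple* action of $\mathrm{Aut}(F_n)$ on a complete CAT(0) space.

### Results

**Theorem A.** *Let $n\ge39$, $m=2n-4$ and*
$$\lambda_n=\frac{7m-60\sqrt m}{8}>0 .$$
*Then $\Delta^2\ge\lambda_n\Delta$ in every unitary representation of $G_n$. Hence $G_n$ has property (T), and*
$$\kappa(G_n,S)\ge\sqrt{\frac{\lambda_n}{2n(n-1)}} .$$

This lower bound is asymptotic to $\sqrt{7/(8n)}$. The standard test vector $\sum_i\delta_{e_i}\in\ell^2(\mathbb Z^n\setminus\{0\})$ gives $\kappa(G_n,S)\le\sqrt{2/n}$. So the bound is asymptotically within a factor $4/\sqrt7<1.52$ of the true constant.

For $1\le i\le5$, let $Z_i\le G_5$ be the abelian group generated by the eight transvections $E_{ax_i}$. Every element of $S$ lies in some $Z_i$.

**Theorem B.** *For every unitary representation of $G_5$ on a Hilbert space $\mathcal H$, every $v\in\mathcal H$ and every $i$,*
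$$\operatorname{dist}(v,\mathcal H^{Z_i})\le 514\,\max_{s\in S}\|sv-v\| .$$
*In particular, each pair $(G_5,Z_i)$ has relative property (T).*

### What is new

The qualitative conclusions of both theorems already follow from the computer-assisted results. The contribution is the proofs. To my knowledge, Theorem A gives the first computer-free proof of property (T) for $G_n$ in a specified rank. It is a finite calculation with inner products, and uses no limits or harmonic cocycles. I know of no earlier computer-free proof of Theorem B.

Several ingredients are borrowed.

* Symmetrization comes from [KNO].
* The splitting of $\Delta^2$ by supports, and the positivity of commuting terms, come from [KKN].
* The pentagon (R3) supplies the final contradiction in [N2].
* Averaging over spare letters and conjugating a product of transvections to a single one are used, in limiting form, in [N2] and [SS].
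* Theorem B follows the spectral-measure method of Burger [Bu] and Shalom [Sh]. Their arguments use a linear group normalizing the abelian subgroup. Here Lemma 3 lets us work with conjugacies between smaller subgroups instead.

## 2. Proof of Theorem A

Sections 2.1–2.3 are valid for every $n\ge4$. Throughout, $m=2n-4$ is the number of letters independent of two given independent letters.

### 2.1. Expanding $\Delta^2$

Let $v$ be a vector in a unitary representation $\pi$. We must show that $\|\Delta v\|^2\ge\lambda_n\langle\Delta v,v\rangle$. In this section, $\langle\cdot,\cdot\rangle$ denotes the real part of the inner product.

The finite group $W$ of signed permutations of the basis acts on $G_n$ by conjugation. It permutes $S$ transitively and fixes $\Delta$. Replace $\pi$ by $\bigoplus_{\omega\in W}\pi(\omega\,\cdot\,\omega^{-1})$, and $v$ by $(v,\dots,v)$. Both sides of the desired inequality are multiplied by $|W|$. We may therefore assume:

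> The numbers $\langle gv,hv\rangle$ are unchanged when the same signed permutation is applied to $g$ and $h$.

Write $\beta(g)=gv-v$ and $[aw]=\beta(E_{aw})$. All the vectors $[aw]$ have the same norm. If it is zero there is nothing to prove, so scale it to be $1$. Then
$$\langle\Delta v,v\rangle=\tfrac12|S|,\qquad \|\Delta v\|^2=|S|\,J,\qquad\text{where } J=\Big\langle[aw],\sum_{s\in S}\beta(s)\Big\rangle .$$
It suffices to prove $2J\ge\lambda_n$.

For independent $a,c,w,z$, define
$$\begin{aligned}
A&=\langle[aw],[az]\rangle, & B_+&=\langle[aw],[wz]\rangle, & B_-&=\langle[a\bar w],[wz]\rangle,\\
D&=\langle[aw],[\bar az]\rangle, & C_+&=\langle[az],[wz]\rangle, & C_-&=\langle[a\bar z],[wz]\rangle,\\
O&=\langle[aw],[cz]\rangle .
\end{aligned}$$
By symmetry these numbers do not depend on the choice of letters.

For commuting $g,h$ we have
$$\|(g-1)(h-1)v\|^2=\langle\beta(g)+\beta(g^{-1}),\ \beta(h)+\beta(h^{-1})\rangle .$$
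In particular,
$$\|(E_{aw}-1)[cz]\|^2=4O,\qquad \|(E_{aw}-1)[\bar az]\|^2=4D. \tag{1}$$
Thus $O,D\ge0$. Put
$$K=A+2B_++2B_-+C_++C_-,\qquad T=D+(m-2)O\ge0 .$$

Split the sum defining $J$ according to how many basis elements $s$ shares with $E_{aw}$.

* Eight generators share both. By symmetry they contribute $\frac18\|\sum\beta(s)\|^2\ge0$, where the sum runs over these eight.
* For each of the $m$ letters $z$ independent of $a,w$, the vectors
$$[az],\ [\bar az],\ [wz],\ [\bar wz],\ [za],\ [z\bar a],\ [zw],\ [z\bar w]$$
contribute $A,\ D,\ B_+,\ B_-,\ B_+,\ B_-,\ C_+,\ C_-$ respectively.
* The remaining $m(m-2)$ generators contribute $O$ each.

Hence
$$J\ge m(K+T). \tag{2}$$

### 2.2. The pentagon

Fix independent $a,w,z$, and put $s=E_{wz}$, $t=E_{aw}$, $y=E_{az}$. Define two error terms:
$$e_1=\langle\beta(s),(t-1)\beta(y)\rangle,\qquad e_2=\langle\beta(s),(y^{-1}-1)\beta(t^{-1})\rangle .$$

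**Lemma 1.** $K\ge\frac7{16}-e_1-\frac32e_2$.

*Proof.* By (R3), $st=tys$. So the points
$$p_0=v,\quad p_1=tv,\quad p_2=tyv,\quad p_3=tysv=stv,\quad p_4=sv$$
form a closed pentagon with unit sides $u_i=p_{i+1}-p_i$, with indices modulo 5.

Let $c_i=-\langle u_{i-1},u_i\rangle$ be the cosine of the angle at $p_i$. Moving each vertex to $v$ by the group action gives
$$\begin{aligned}
c_0&=\langle\beta(s),\beta(t)\rangle=B_+, & c_1&=\langle\beta(t^{-1}),\beta(y)\rangle=A,\\
c_2&=\langle\beta(y^{-1}),\beta(s)\rangle=C_-, & c_3&=\langle\beta(s^{-1}),\beta(t^{-1})\rangle=B_-,\\
c_4&=\langle\beta(t),\beta(s^{-1})\rangle=B_+ .
\end{aligned}$$
The sides sum to zero, so $\|u_{i-1}+u_i+u_{i+1}\|^2=\|u_{i+2}+u_{i+3}\|^2$. Expanding,
$$\langle u_{i-1},u_{i+1}\rangle=-\tfrac12+c_i+c_{i+1}-c_{i+3}.$$
Since $u_0=-t\beta(t^{-1})$, $u_1=t\beta(y)$, $u_2=ty\beta(s)$ and $u_4=-\beta(s)$, this gives
$$\begin{aligned}
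e_1&=-\langle u_4,u_1\rangle-C_+=\tfrac12-A-B_++B_--C_+,\\
e_2&=-\langle u_0,u_2\rangle-B_-=\tfrac12-A+B_+-B_--C_-,\\
P&:=\|u_2+u_4\|^2=1-2A+2B_++2B_-,\\
Q&:=\|u_3+u_0\|^2=1+4B_+-2C_- .
\end{aligned}$$
Comparing coefficients,
$$K+e_1+\tfrac32e_2=\tfrac14+\tfrac14(3P+Q).$$
Finally, $(u_2+u_4)+(u_3+u_0)=-u_1$ is a unit vector. Therefore
$$1\le(\sqrt P+\sqrt Q)^2\le\tfrac43(3P+Q).$$
So $3P+Q\ge\frac34$, and the lemma follows. ∎

### 2.3. The error terms

Let $N=\|(E_{aw}-1)[az]\|$. By symmetry it does not depend on the independent letters $a,w,z$.

**Lemma 2.** *We have*
$$|e_1|,\,|e_2|\le\sqrt{\frac{N^2+4T}{m}}\qquad\text{and}\qquad N\le\sqrt{\frac{2m}{m-2}}+4\sqrt O .$$

*Proof.* Fix $w,z$. For each of the $m$ letters $a$ independent of them, put $V_a=(E_{aw}-1)[az]$. By symmetry, $\langle[wz],V_a\rangle=e_1$ for every such $a$.

If $a\ne c$, then $E_{aw}$ and $E_{cw}$ commute, so
$$\langle V_a,V_c\rangle=\big\langle(E_{c\bar w}-1)[az],\ (E_{a\bar w}-1)[cz]\big\rangle .$$
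By (1), this is at most $4D$ when $c=\bar a$, and at most $4O$ otherwise. Hence
$$m^2e_1^2\le\Big\|\sum_aV_a\Big\|^2\le m(N^2+4T).$$
The vectors $(E_{a\bar z}-1)[a\bar w]$ have the same Gram matrix as the $V_a$, and each has inner product $e_2$ with $[wz]$. So the same bound holds for $e_2$.

For the second inequality, fix $a,z$ and put $u=[az]$. Consider the $k=m/2$ unit vectors $E_{aw}u$, where $w$ runs over the basis elements independent of $a,z$. Their sum has nonnegative squared norm, so two of them have inner product at least $-1/(k-1)$. For these two, say $E_{aw}u$ and $E_{ac}u$,
$$\|E_{a\bar c}E_{aw}u-u\|^2=\|E_{aw}u-E_{ac}u\|^2\le\frac{2k}{k-1}=\frac{2m}{m-2}.$$
Let $r=E_{\bar cw}$. By (R3), $E_{a\bar c}E_{aw}=rE_{a\bar c}r^{-1}$. By (1), $\|ru-u\|=2\sqrt O$. Therefore
$$N=\|E_{a\bar c}u-u\|\le\|rE_{a\bar c}r^{-1}u-u\|+2\|ru-u\|\le\sqrt{\frac{2m}{m-2}}+4\sqrt O. \qquad∎$$

### 2.4. Conclusion

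Now let $n\ge39$, so that $m\ge74$. Then $\frac{2m}{m-2}\le\frac{37}{18}$ and $16\,O\le\frac29T$. Using $(p+q)^2\le\frac{13}{12}p^2+13q^2$, Lemma 2 gives
$$N^2+4T\le\tfrac{481}{216}+\tfrac{26}9T+4T\le\tfrac94+7T\le\big(\tfrac32+\tfrac73T\big)^2 .$$
By (2) and Lemmas 1 and 2,
$$\frac Jm\ \ge\ \frac7{16}+T-\frac5{2\sqrt m}\Big(\frac32+\frac73T\Big)\ \ge\ \frac7{16}-\frac{15}{4\sqrt m},$$
where the last step uses $T\ge0$ and $\sqrt m\ge35/6$. This says that $2J\ge\lambda_n$. Also $\lambda_n>0$, because $49\cdot74>3600$.

Thus the spectrum of the positive operator $\Delta$ lies in $\{0\}\cup[\lambda_n,\infty)$. Its kernel consists of the invariant vectors. If there are no nonzero ones, then every unit vector $v$ satisfies
$$\lambda_n\le\langle\Delta v,v\rangle=\tfrac12\sum_{s\in S}\|sv-v\|^2\le2n(n-1)\max_{s\in S}\|sv-v\|^2 .$$
This proves Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. An inequality for four real numbers

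For $\theta\in\mathbb R^4$ and $I\subseteq\{1,2,3,4\}$, write $\theta_I=\sum_{j\in I}\theta_j$. For a function $\varphi$ of two variables and $k=1,2,3$, let $\varphi_k(\theta)$ be the average of $\varphi(\theta_i,\theta_I)$ over all pairs $(i,I)$ with $|I|=k$ and $i\notin I$.

With the convention $\operatorname{sgn}0=0$, put
$$f(p,q)=\operatorname{sgn}\big(p(p+q)\big),\qquad g(p,q)=\operatorname{sgn}(pq),\qquad h(p,q)=\operatorname{sgn}(|q|-|p|),$$
and
$$\Psi=42(f_1-f_2)+21(f_1-f_3)+2(g_3-g_1)+(h_3-h_1).$$

**Lemma 3.** *$\Psi(\theta)\ge\frac12$ for every nonzero $\theta\in\mathbb R^4$.*

*Proof.* Write $\sigma_i=\operatorname{sgn}\theta_i$ and $\sigma_I=\operatorname{sgn}\theta_I$. Since $h$ is antisymmetric, $h_1=0$. Since $(\sigma_i+\sigma_j)\sigma_{\{i,j\}}=|\sigma_i+\sigma_j|$, we have
$$f_1=\frac1{12}\sum_{i<j}|\sigma_i+\sigma_j|\ \ge\ \frac14\Big|\sum_i\sigma_i\Big|\ \ge\ f_3. \tag{3}$$
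Grouping terms by triples gives
$$f_1-f_2=\frac1{12}\sum_{|I|=3}\Big(\frac12\sum_{\{i,j\}\subset I}|\sigma_i+\sigma_j|-\sigma_I\sum_{i\in I}\sigma_i\Big). \tag{4}$$
Each bracket in (4) is nonnegative by the triangle inequality. So the first two terms of $\Psi$ are always nonnegative.

The function $\Psi$ is invariant under permutations of coordinates and under $\theta\mapsto-\theta$. The following four cases are therefore exhaustive.

*Case 1: all $\theta_i\ge0$.* Then $\sigma_i\sigma_I\ge\sigma_i\sigma_j$ for $j\in I$, so $g_3\ge g_1$. With $\Sigma=\sum_i\theta_i>0$, we have $h_3=\frac14\sum_i\operatorname{sgn}(\Sigma-2\theta_i)$. Either at most one coordinate is at least $\Sigma/2$, or two equal $\Sigma/2$ and the others vanish. In both situations $h_3\ge\frac12$, so $\Psi\ge\frac12$.

*Case 2: the signs are $(+,+,+,-)$ and every triple has positive sum.* Then $g_3=\frac12$ and $g_1=0$. Also $\theta_1+\theta_2+\theta_3>|\theta_4|$, so $h_3\ge-\frac12$. Hence $\Psi\ge\frac12$.

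*Case 3: the signs are $(+,+,+,-)$ and some triple has nonpositive sum.* That triple has signs $(+,+,-)$, so its bracket in (4) is at least $1$. Thus $f_1-f_2\ge\frac1{12}$. Since $g_1=0$, we get $\Psi\ge\frac{42}{12}-2-1=\frac12$.

*Case 4: the signs are $(+,+,-,-)$, $(+,-,0,0)$ or $(+,+,-,0)$.* By (3), $f_1-f_3$ is at least $\frac13$, $\frac13$ or $\frac16$ respectively. In each case $g_1\le0$. Hence $\Psi\ge\frac{21}6-2-1=\frac12$. ∎

### 3.2. Integrating the inequality

After relabelling, we may take $i=5$ in Theorem B. Put $\varepsilon=\max_{s\in S}\|sv-v\|$. Let $y_j=E_{x_jx_5}$ for $1\le j\le4$, let $y_I=\prod_{j\in I}y_j$, and let $H=\langle y_1,\dots,y_4\rangle$.

The unitaries $y_j$ commute. Let $\mu$ be their joint spectral measure at $v$ on $\mathbb T^4$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $y_j$ corresponds to $\exp(\sqrt{-1}\,\theta_j)$. Then
$$d:=\operatorname{dist}(v,\mathcal H^H)\qquad\text{satisfies}\qquad d^2=\mu(\mathbb T^4\setminus\{0\}).$$
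Regard $f,g,h$ as functions on $\mathbb T^2$ by using representatives in $(-\pi,\pi]$. Define $\varphi_k$ and $\Psi$ on $\mathbb T^4$ as before, taking the sums $\theta_I$ in $\mathbb T$.

**Upper bound.** Let $j\in I$ and $i\notin I$, and put $r=\prod_{l\in I\setminus\{j\}}E_{x_lx_j}$. By (R2) and (R3),
$$r^{-1}y_ir=y_i,\qquad r^{-1}y_jr=y_I .$$
Also $\|rv-v\|\le(|I|-1)\varepsilon$.

For $\varphi\in\{f,g,h\}$, let $\Phi$ and $\Phi'$ be the self-adjoint operators that the functional calculus assigns to $\varphi(\theta_i,\theta_j)$ and $\varphi(\theta_i,\theta_I)$. Then $\Phi'=r^{-1}\Phi r$. Since $|\varphi|\le1$ and $\varphi(0,0)=0$, both $\|\Phi v\|$ and $\|\Phi rv\|=\|\Phi'v\|$ are at most $d$. Therefore
$$|\langle\Phi'v,v\rangle-\langle\Phi v,v\rangle|=|\langle\Phi rv,rv-v\rangle+\langle rv-v,\Phi v\rangle|\le2(|I|-1)\varepsilon d .$$
Averaging over $(i,I,j)$ gives $\left|\int(\varphi_k-\varphi_1)\,d\mu\right|\le2(k-1)\varepsilon d$. Hence
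$$\int\Psi\,d\mu\le(42\cdot2+21\cdot4+2\cdot4+4)\,\varepsilon d=180\,\varepsilon d. \tag{5}$$

**Lower bound.** Let $\Omega=(-\pi/3,\pi/3)^4$. On $\Omega$, sums of at most three coordinates stay in $(-\pi,\pi)$. So Lemma 3 gives $\Psi\ge\frac12$ on $\Omega\setminus\{0\}$. Moreover $\Psi(0)=0$, and $\Psi\ge-132$ everywhere.

Outside $\Omega$, some coordinate satisfies $2-2\cos\theta_j\ge1$. Thus
$$\mu(\mathbb T^4\setminus\Omega)\le\sum_{j=1}^4\|y_jv-v\|^2\le4\varepsilon^2 .$$
It follows that
$$\int\Psi\,d\mu\ge\tfrac12d^2-\big(132+\tfrac12\big)\cdot4\varepsilon^2=\tfrac12d^2-530\,\varepsilon^2. \tag{6}$$

Together, (5) and (6) give $d^2\le360\,\varepsilon d+1060\,\varepsilon^2$. Hence $d\le363\,\varepsilon$.

The same argument, with $\bar x_j$ in place of $x_j$, applies to $H'=\langle E_{\bar x_jx_5}:1\le j\le4\rangle$. The groups $H$ and $H'$ commute and generate $Z_5$. The projections onto their fixed spaces therefore commute, and
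$$\operatorname{dist}(v,\mathcal H^{Z_5})\le\sqrt2\cdot363\,\varepsilon\le514\,\varepsilon .$$
This proves Theorem B. ∎

## 4. What remains unproved in rank 5

Theorem B places an almost invariant vector close to each of the five spaces $\mathcal H^{Z_i}$. Property (T) requires it to be close to their intersection, and I have no proof of that step.

For $n=5$, inequality (2) and Lemma 1 still give
$$J\ge6\big(\tfrac7{16}+T-e_1-\tfrac32e_2\big).$$
A uniform estimate $e_1+\frac32e_2\le T+0.329$ would give a spectral gap of at least $1.302$, and hence $\kappa(G_5,S)>0.18$. With only six spare letters, Lemma 2 bounds the left side by about $1.77$ when $T=0$. I do not know whether the stronger estimate holds.

## References

[Br] M. R. Bridson, *The rhombic dodecahedron and semisimple actions of Aut(Fₙ) on CAT(0) spaces*, arXiv:1102.5664.

[Bu] M. Burger, *Kazhdan constants for SL(3,ℤ)*, J. Reine Angew. Math. 413 (1991).

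[G] S. M. Gersten, *A presentation for the special automorphism group of a free group*, J. Pure Appl. Algebra 33 (1984).

[KKN] M. Kaluba, D. Kielak and P. W. Nowak, *On property (T) for Aut(Fₙ) and SLₙ(ℤ)*, Ann. of Math. 193 (2021); arXiv:1812.03456.

[KNO] M. Kaluba, P. W. Nowak and N. Ozawa, *Aut(F₅) has property (T)*, Math. Ann. 375 (2019); arXiv:1712.07167.

[N1] M. Nitsche, *Computer proofs for Property (T), and SDP duality*, arXiv:2009.05134.

[N2] M. Nitsche, *A human property (T) proof for high-rank Aut(Fₙ)*, arXiv:2312.13917.

[O] N. Ozawa, *Noncommutative real algebraic geometry of Kazhdan's property (T)*, J. Inst. Math. Jussieu 15 (2016).

[SS] R. Sauer and E. Schesler, with an appendix by F. Fournier-Facio, *Higher Brin–Thompson groups are Kazhdan*, arXiv:2610.09524.

[Sh] Y. Shalom, *Bounded generation and Kazhdan's property (T)*, Publ. Math. IHÉS 90 (1999).
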